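\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Monotone subarrays]{Exponential bounds for monotone subarrays in dimensions two and three}
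\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $d$-dimensional array of distinct reals is monotone if, in each of the $d$ directions, either all of its lines increase or all of them decrease. Fishburn and Graham showed in 1993 that there is a least integer $M_d(n)$ such that every $d$-dimensional array of side $M_d(n)$ has a monotone subarray of side $n$. For every $d\ge 2$ the known lower bound is exponential in a power of $n$, and the known upper bound is doubly exponential.

We prove that the growth is singly exponential when $d=2$ and when $d=3$. Specifically, $M_2(n)\le 2^{O(n^2\log^6 n)}$, which answers a question of Buci\'c, Sudakov and Tran, and $M_3(n)\le 2^{n^{O(1)}}$. We also improve the doubly exponential bound in every higher dimension.

The proofs adapt the reduction to arrays of lower complexity that Dodos, Tyros and Valettas used to decompose finite random arrays.
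\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec1}

\subsection{Overview}

The theorem of Erd\H{o}s and Szekeres \cite{ES35} states that every sequence of $(n-1)^2+1$ distinct reals has a monotone subsequence of length $n$. This paper is about its multidimensional version, which concerns the following objects. (We write $[N]\coloneqq\{1,\dots,N\}$, and all logarithms are to base $2$.)

\begin{defn}[Arrays, and monotone arrays] \label{d1.1}
A \emph{$d$-dimensional array} is an injective map $f\colon A_1\times\cdots\times A_d\to\rr$, where $A_1,\dots,A_d$ are finite subsets of $\nn$. It has \emph{side $n$} if $|A_1|=\cdots=|A_d|=n$. A \emph{subarray} of $f$ is its restriction to a product of subsets of $A_1,\dots,A_d$. We say that $f$ is \emph{monotone} if, for each $i\in[d]$, the functions obtained from $f$ by fixing all variables except the $i$-th are either all increasing or all decreasing.
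\end{defn}

Fishburn and Graham \cite{FG93} proved that for all $d$ and $n$ there is a least integer $M_d(n)$ such that every $d$-dimensional array of side $M_d(n)$ has a monotone subarray of side $n$.

\subsection{Earlier bounds}

The upper bound in \cite{FG93} is a tower of exponentials whose height grows with $d$. The lower bound in the same paper, which comes from a random array, has the form
\begin{equation} \label{e1.1}
M_d(n)\ge n^{c_d\, n^{d-1}}
\end{equation}
with $c_d>0$. Buci\'c, Sudakov and Tran \cite{BST23} showed that
\begin{equation} \label{e1.2}
M_2(n)\le 2^{2^{(2+o(1))n}} \ \ \ \text{ and } \ \ \ M_3(n)\le 2^{2^{(2+o(1))n^2}},
\end{equation}
and they obtained a triply exponential bound for $d\ge4$. Gir\~ao, Kronenberg and Scott \cite{GKS24} then proved that, for every $d\ge 2$,
\begin{equation} \label{e1.3}
M_d(n)\le 2^{2^{C_d\, n^{d-1}}}.
\end{equation}
As far as we know, these are the best available estimates. They differ from \eqref{e1.1} by a full exponential, which leads to the following problem. Its two-dimensional case is asked explicitly in \cite{BST23}.

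\begin{problem} \label{pr1.2}
Let $d\ge 2$. Is $M_d(n)$ bounded by an exponential of a polynomial in $n$?
\end{problem}

\subsection{Dimensions two and three}

Our main results solve Problem \ref{pr1.2} for $d=2$ and $d=3$.

\begin{thm}[Two-dimensional arrays] \label{t1.3}
There is an absolute constant $C$ such that for every integer $n\ge 2$ we have
\begin{equation} \label{e1.4}
M_2(n)\le 2^{Cn^2(\log n)^6}.
\end{equation}
\end{thm}

\begin{thm}[Three-dimensional arrays] \label{t1.4}
There is an absolute constant $C$ such that for every integer $n\ge 2$ we have
\begin{equation} \label{e1.5}
M_3(n)\le 2^{n^C}.
\end{equation}
\end{thm}

Together with \eqref{e1.1}, these theorems show that $\log\log M_d(n)=\Theta(\log n)$ for $d\in\{2,3\}$. We do not determine the optimal power of $n$ in either case.

\subsection{Higher dimensions}

For $d\ge 4$ we do not solve Problem \ref{pr1.2}. We can, however, replace the top exponent $n^{d-1}$ in \eqref{e1.3} by $n^{d-2}\log n$.

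\begin{thm} \label{t1.5}
For every $d\ge 2$ there is a constant $C_d$ such that for every integer $n\ge 2$ we have
\begin{equation} \label{e1.6}
M_d(n)\le 2^{2^{C_d\, n^{d-2}\log n}}.
\end{equation}
\end{thm}

\begin{rem}
An array is \emph{lex-monotone} if it orders its domain lexicographically, up to permuting the axes and reversing some of them. Let $L_d(n)$ be the analogue of $M_d(n)$ for this notion. A two-dimensional monotone array of side $2n^2$ has a lex-monotone subarray of side $n$ \cite{FG93}, and in three dimensions side $2^{O(n)}$ suffices \cite{BST23}. Hence Theorems \ref{t1.3} and \ref{t1.4} give $L_2(n)\le 2^{O(n^4\log^6n)}$ and $L_3(n)\le 2^{2^{O(n)}}$. Each of these saves one exponential over the bounds in \cite{BST23,GKS24}.
\end{rem}

\subsection{Outline of the proofs and plan of the paper}

\subsubsection{}

Our approach is modeled on the distributional decomposition of finite, approximately spreadable random arrays due to Dodos, Tyros and Valettas \cite[Sections 2 and 4]{DTV21}. They predict an entry of a finite-valued array from auxiliary entries, which keep some of its indices and take the others from a reservoir. The auxiliary entries are then regarded as the values of new finite-valued arrays with fewer indices. The reservoir is chosen by an increment argument: a finite-valued random variable cannot be sensitive to every step of a long filtration.

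We use both ingredients, with entropy in place of the $L_2$ norm. No theorem of \cite{DTV21} is needed. Apart from the Erd\H{o}s--Szekeres theorem, we only use the basic properties of the Shannon entropy $\Ent$ and the mutual information $\MI$; see \cite[Chapter 2]{CT06}.

\subsubsection{}

In Section \ref{sec2} we consider $t$ linear orders on a common set. A sequence that is monotone in all of them may exist only when the set is doubly exponential in $t$. We show that an exponential size suffices if we ask for a $1/(16n)$ proportion of the orders. Theorem \ref{t1.3}, and a counting version of it, are deduced in Section \ref{sec3}.

\subsubsection{}

In three dimensions the orders are indexed by a two-dimensional grid, and a large set of them need not contain a large subgrid. So we argue differently. We round the array to a finite-valued array $q$ all of whose level sets are small. The absence of monotone subarrays forces the prediction of $q$ from a reservoir to be \emph{exact} on a fairly dense set; the combinatorial reason is isolated in Section \ref{sec4}. In Section \ref{sec5} we lower the complexity of the predictors successively, from functions of two indices to functions of one index, and then to constants. This produces a large level set of $q$, which is a contradiction.

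\subsubsection{}

Theorem \ref{t1.5} is proved in Section \ref{sec6}, by combining Section \ref{sec2} with the method of \cite{GKS24}.

\section{Common monotone subsequences} \label{sec2}

For integers $t\ge 1$ and $n\ge 2$ set
\begin{equation} \label{e2.1}
R(t,n)\coloneqq 2^{160\, t\lceil\log n\rceil^6}.
\end{equation}
In this section we prove the following proposition.

\begin{prop} \label{p2.1}
Let $V$ be a finite subset of $\nn$ with $|V|\ge R(t,n)$, and let $\prec_1,\dots,\prec_t$ be linear orders on $V$, not necessarily distinct. Then there is a strictly increasing or strictly decreasing sequence $v_1,\dots,v_n$ in $V$ such that $v_1\prec_a\cdots\prec_a v_n$ for at least $t/(16n)$ indices $a\in[t]$.
\end{prop}

\subsection{Step 1: splitting at medians}

Two nonempty sets are \emph{separated} by a linear order if one of them lies entirely below the other. The partition in the next lemma is the one given by Bentley's multidimensional search tree \cite{Be75}. Note that it is chosen before the map $\sigma$.

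\begin{lem} \label{l2.2}
Let $t,\ell$ be positive integers, and let $\prec_1,\dots,\prec_t$ be linear orders on a nonempty finite set $V$ whose cardinality is divisible by $2^{t\ell}$. Then there is a partition $\mathcal{P}$ of $V$ into $2^{t\ell}$ sets of equal size with the following property. For every finite set $\Sigma$ and every map $\sigma\colon\mathcal{P}\to\Sigma$ there are $P,P'\in\mathcal{P}$ with $\sigma(P)=\sigma(P')$ that are separated by $\prec_a$ for all but at most $2(t+\log|\Sigma|)/\ell$ indices $a\in[t]$.
\end{lem}

\begin{proof}
We start with $V$ and perform $t\ell$ steps, using the orders cyclically, so that each order is used $\ell$ times. At a step that uses $\prec_a$, we split every current set $S$ into its $\prec_a$-lower half $S_0$ and its $\prec_a$-upper half $S_1$. Let $\mathcal{P}$ be the final partition. Its members correspond to the strings in $\{0,1\}^{t\ell}$.

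Given $\sigma$, choose $P\in\mathcal{P}$ uniformly, and then choose $P'$ uniformly among the members of $\mathcal{P}$ with $\sigma(P')=\sigma(P)$. The pair $(P,P')$ is exchangeable, and
\begin{equation} \label{e2.2}
\Ent(P\,|\,P')=\Ent\big(P\,|\,\sigma(P)\big)\ge t\ell-\log|\Sigma|.
\end{equation}
For $a\in[t]$ let $\theta_a$ be the $\prec_a$-least element of $P'$, and let $E_a$ be the event that $\theta_a$ belongs to the smallest $\prec_a$-interval containing $P$. If two intervals intersect, then one of them contains the left endpoint of the other. Hence the probability that $\prec_a$ does not separate $P$ and $P'$ is at most $2\,\prob(E_a)$.

Let $\xi=(\xi_1,\dots,\xi_{t\ell})$ be the string that corresponds to $P$. We predict its digits as follows. Suppose that step $s$ uses $\prec_a$, and let $S\supseteq P$ be the set that is split at this step. Put $\gamma_s\coloneqq 1$ if $\theta_a$ lies $\prec_a$-above every element of $S_0$, and $\gamma_s\coloneqq 0$ otherwise. Set $\eta_s\coloneqq \xi_s+\gamma_s \pmod 2$. Since $\gamma_s$ is a function of $P'$ and $\xi_1,\dots,\xi_{s-1}$, we can recover $P$ from $P'$ and $\eta=(\eta_s)$. Therefore $\Ent(\eta)\ge \Ent(P\,|\,P')$.

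On the event $E_a$ we have $\eta_s=0$ at each of the $\ell$ steps that use $\prec_a$. So these $\ell$ digits of $\eta$ have joint entropy at most $1+\ell\,(1-\prob(E_a))$. By \eqref{e2.2} and subadditivity,
\[ t\ell-\log|\Sigma|\le \Ent(\eta)\le t+t\ell-\ell\sum_{a=1}^t\prob(E_a). \]
Thus the expected number of orders that do not separate $P$ and $P'$ is at most $2(t+\log|\Sigma|)/\ell$, and some outcome is as required.
\end{proof}

\subsection{Step 2: regular cubes}

Let $\prec$ be a linear order on $V$. A map $\varphi\colon\{0,1\}^h\to V$ is \emph{regular for $\prec$}, with \emph{signs} $(s_1,\dots,s_h)\in\{+,-\}^h$, if the following holds. Whenever $\omega,\omega'\in\{0,1\}^h$ first differ at the coordinate $j$ and $\omega_j=0$, we have $\varphi(\omega)\prec\varphi(\omega')$ if $s_j=+$, and $\varphi(\omega')\prec\varphi(\omega)$ if $s_j=-$. For $h=0$ every map is regular.

We build regular maps by joining two maps that have the same signs. Such matching of subtrees is familiar from the Ramsey theory of trees; see, for instance, \cite{PST12}.

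\begin{lem} \label{l2.3}
Let $t,\ell\ge 1$ and $h\ge 0$ be integers, and let $\prec_1,\dots,\prec_t$ be linear orders on a set $V$ with $|V|\ge 2^{t\ell h}$. Then some map $\varphi\colon\{0,1\}^h\to V$ is regular for $\prec_a$ for all but at most $th(h+3)/\ell$ indices $a\in[t]$.
\end{lem}

\begin{proof}
The case $h=0$ is trivial. Assume the statement for $h$. To prove it for $h+1$ we may suppose that $|V|=2^{t\ell(h+1)}$. Let $\mathcal{P}$ be given by Lemma \ref{l2.2}, and for every $P\in\mathcal{P}$ let $\varphi_P\colon\{0,1\}^h\to P$ be given by the inductive hypothesis. Let $\sigma(P)$ record, for each $a\in[t]$, the signs of $\varphi_P$ for $\prec_a$, or the fact that $\varphi_P$ is not regular for $\prec_a$. Then $\sigma$ takes at most $(2^h+1)^t\le 2^{t(h+1)}$ values. So there are $P,P'$ with $\sigma(P)=\sigma(P')$ that are separated by all but at most $2t(h+2)/\ell$ of the orders.

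Define $\varphi(0,\omega)\coloneqq\varphi_P(\omega)$ and $\varphi(1,\omega)\coloneqq\varphi_{P'}(\omega)$. This map is regular for every order that separates $P$ and $P'$ and for which $\varphi_P$ is regular. It remains to note that $h(h+3)+2(h+2)=(h+1)(h+4)$.
\end{proof}

\subsection{Proof of Proposition \ref{p2.1}}

Set $r\coloneqq\lceil\log n\rceil$, $h\coloneqq 2r^2$ and $\ell\coloneqq 4h(h+3)$. To the given orders we add $t$ copies of the usual order of $\nn$. Since $2t\ell h=32tr^4(2r^2+3)\le 160tr^6$, Lemma \ref{l2.3} gives a map $\varphi\colon\{0,1\}^h\to V$ that is regular for all but at most $t/2$ of these $2t$ orders. So $\varphi$ is regular for the usual order, and for at least $t/2$ of the given ones. Exchanging $0$ and $1$ in some coordinates, we may assume that all signs for the usual order are $+$.

Every vector of $h$ signs has at least $r^2$ equal entries. Hence it is constant on a uniformly random $r$-element subset of $[h]$ with probability at least
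\[ \prod_{j=0}^{r-1}\frac{r^2-j}{2r^2-j}\ge 2^{-r}\Big(1-\sum_{j=0}^{r-1}\frac{j}{r^2}\Big)\ge 2^{-r-1}. \]
It follows that there are an $r$-element set $S\subseteq[h]$ and a sign $s$ such that, for at least $2^{-r-3}t\ge t/(16n)$ of the given orders, $\varphi$ is regular and has the sign $s$ at every coordinate in $S$. Consider the $2^r\ge n$ points $\varphi(\omega)$ with $\omega$ supported in $S$. On these points the selected orders all agree with the usual order if $s=+$, and they all reverse it if $s=-$. This proves the proposition. \qed

\section{The two-dimensional case} \label{sec3}

\subsection{Proof of Theorem \ref{t1.3}}

Set $t\coloneqq16n^2$ and $N\coloneqq 2t^{2t}R(t,n)$, so that $\log N=O(n^2\log^6n)$. Let $f$ be an array on $[N]^2$. By the Erd\H{o}s--Szekeres theorem, for every $y\in[N]$ the function $f(\cdot,y)$ is monotone on some $t$-element subset of $[t^2]$. By the pigeonhole principle, there are a $t$-element set $X$ and a set $V$ with $|V|\ge R(t,n)$ such that the functions $f(\cdot,y)$, for $y\in V$, are all increasing on $X$ or all decreasing on $X$.

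Each $x\in X$ induces a linear order on $V$ through $f(x,\cdot)$. Proposition \ref{p2.1} gives an $n$-element set $Y\subseteq V$ and a set $X'\subseteq X$ of size $t/(16n)=n$ such that the functions $f(x,\cdot)$, for $x\in X'$, are all increasing on $Y$ or all decreasing on $Y$. The subarray on $X'\times Y$ is monotone. \qed

\subsection{A counting version}

By the \emph{density} of a subset of a finite set we mean its measure under the uniform distribution. We will use the following standard observation.

\begin{fact} \label{f3.1}
Let $|P|\ge r\ge n$, and let $\mathcal{F}$ be a family of $n$-element subsets of $P$ such that every $r$-element subset of $P$ contains a member of $\mathcal{F}$. Then, by double counting, $|\mathcal{F}|\ge\binom{|P|}{n}/\binom{r}{n}\ge(|P|/r)^n$.
\end{fact}

\begin{lem}[Supersaturation] \label{l3.2}
For every $n\ge 2$ there is an integer $p=p(n)$, with $3n\le p\le n^{O(1)}$, that has the following property. Let $0<\delta\le 1/2$, let $f$ be an array on $X\times Y\times Z$ with $|X|,|Y|\ge\delta^{-p}$, and let $G\subseteq X\times Y\times Z$ have density at least $\delta$. Then the set of all $(\bx,\by,z)\in X^n\times Y^n\times Z$ such that
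\begin{enumerate}
\item[(a)] $(x_i,y_j,z)\in G$ for all $i,j\in[n]$, and
\item[(b)] $f(x_i,y_j,z)$ is strictly increasing in $i$ and in $j$,
\end{enumerate}
has density at least $\delta^p$.
\end{lem}

\begin{proof}
Set $t\coloneqq 16n^2$, $R\coloneqq R(t,n)$ and $\rho\coloneqq\delta^t/(2\cdot t!)$. Since $\delta\le1/2$, we can choose $p=O(n^5)$, independent of $\delta$ and at least $3n$, so that
\begin{equation} \label{e3.1}
\delta^{-p}\ge 2t^2\delta^{-t}, \ \ \ \ \ \delta^{-p}\ge \frac{2R}{\rho} \ \ \ \text{ and } \ \ \
2^{-t}\,\frac{\rho}{2}\Big(\frac{\rho}{2R}\Big)^n\ge\delta^p.
\end{equation}
By Jensen's inequality, the tuples $(x_1,\dots,x_t,y,z)$ with $(x_a,y,z)\in G$ for all $a\in[t]$ have density at least $\delta^t$. Those in which two of the $x_a$ coincide have density at most $t^2/|X|\le\delta^t/2$. By symmetry, those that also satisfy $f(x_1,y,z)<\cdots<f(x_t,y,z)$ have density at least $\rho$.

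Consequently, for a set of tuples $(x_1,\dots,x_t,z)$ of density at least $\rho/2$, the set $P$ of all $y$ that complete them in this way has size at least $\rho|Y|/2\ge R$. By Proposition \ref{p2.1} and Fact \ref{f3.1}, there are at least $(\rho|Y|/2R)^n$ sequences $\by\in P^n$ such that $f(x_a,y_j,z)$ is strictly increasing in $j$ for at least $n$ indices $a\in[t]$. One $n$-element set of indices serves at least a $2^{-t}$ proportion of all the resulting tuples. We discard the other $x_a$ and use \eqref{e3.1}.
\end{proof}

\section{Sets of vectors without chains} \label{sec4}

An \emph{$n$-chain} in $\nn^m$ is a sequence of $n$ vectors that is strictly increasing in every coordinate. The next lemma shows that a set without long chains splits into a few pieces, on each of which one coordinate is a function of the others. Its proof is a variant of Seidenberg's labeling argument \cite{Se59}.

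\begin{lem} \label{l4.1}
Let $m\ge1$ and $n\ge2$, and let $\mathcal{V}$ be a finite subset of $\nn^m$ with no $n$-chain. For an integer $s\ge0$ let $j(s)\in[m]$ be congruent to $s+1$ modulo $m$. Then there is a map $\kappa\colon\mathcal{V}\to\{0,\dots,mn-1\}$ with the following property. If $\kappa(v)=\kappa(v')=s$, and $v$ and $v'$ agree outside the coordinate $j(s)$, then $v=v'$.
\end{lem}

\begin{proof}
Let $\kappa(v)$ be the largest $s$ for which there are $v^0,\dots,v^s\in\mathcal{V}$ with $v^s=v$ such that each $v^{r+1}$ is obtained from $v^r$ by strictly increasing the coordinate $j(r)$ and keeping the others. If $s\ge m(n-1)$, then $v^0,v^m,\dots,v^{m(n-1)}$ is an $n$-chain. So $\kappa(v)<mn$. If $\kappa(v)=s$ and $v'\in\mathcal{V}$ is obtained from $v$ by strictly increasing the coordinate $j(s)$, then $\kappa(v')\ge s+1$.
\end{proof}

\begin{cor} \label{c4.2}
Let $n\ge2$ and $Q,r\ge1$, and let $\mathcal{W}\subseteq[Q]^r$. Assume that no projection of $\mathcal{W}$ onto $n$ coordinates contains an $n$-chain. Then $|\mathcal{W}|\le Q^n n^{2r}$.
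\end{cor}

\begin{proof}
This is clear if $r\le n$. Otherwise, apply Lemma \ref{l4.1} to the projection of $\mathcal{W}$ onto the first $n$ coordinates. It splits $\mathcal{W}$ into at most $n^2$ pieces, on each of which the deletion of a suitable coordinate is injective. The bound follows by induction on $r$.
\end{proof}

\section{Proof of Theorem \ref*{t1.4}} \label{sec5}

Let $f$ be an array on $[N]^3$. An \emph{increasing $n$-grid} is a triple of sequences $\bx,\by,\bz\in[N]^n$ such that $f(x_i,y_j,z_l)$ is strictly increasing in each of $i,j,l$. The three sequences are necessarily injective, but we do not require them to be monotone. We will prove the following statement.

\begin{thm} \label{t5.1}
There is an absolute constant $C$ such that, for $n\ge2$ and $N\ge 2^{n^C}$, every array on $[N]^3$ has an increasing $n$-grid.
\end{thm}

Theorem \ref{t1.4} follows: take an increasing $n^2$-grid, and pass to a monotone subsequence of length $n$ in each of its three sequences.

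\subsection{The parameters} \label{subsec5.1}

Fix $n\ge2$, and let $p$ be as in Lemma \ref{l3.2}. Set
\begin{gather}
\label{e5.1} \ee\coloneqq\frac{1}{304\,(5p)^3}, \ \ \ \ k\coloneqq\frac{4n^3}{\ee}, \ \ \ \ K\coloneqq16nk, \ \ \ \ J\coloneqq\frac{k}{\ee}, \\
\label{e5.2} u\coloneqq J(3pK)^2+1, \ \ \ \ c\coloneqq u^3, \ \ \ \ R\coloneqq R(K,n), \ \ \ \ w\coloneqq 4R\cdot 2^{2pKc}.
\end{gather}
Let $B$ be the least positive integer such that $Q\coloneqq 2^B$ satisfies
\begin{equation} \label{e5.3}
Q\ge w^n(kn^2)^k \ \ \ \text{ and } \ \ \ Q^{\ee}\ge 2^c,
\end{equation}
and let
\begin{equation} \label{e5.4}
N\ge Q^{\,n^2(K+1)+kJ+p+2}.
\end{equation}
Each of $1/\ee,k,K,J,u,c,\log w$ and $B$ is an integer bounded by a fixed power of $n$. So the right-hand side of \eqref{e5.4} is at most $2^{n^C}$ for an absolute constant $C$. The point of these choices is that $c$, which bounds the loss of density in Steps 1--3 below, is fixed before $B$.

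\subsection{Preliminaries}

For the rest of this section we assume, towards a contradiction, that $f$ is an array on $[N]^3$ with no increasing $n$-grid. This assumption is symmetric in the three variables. Hence each claim below remains true when the variables are permuted.

List the points of $[N]^3$ in increasing order of $f$, and cut the list into $Q$ intervals whose sizes are as equal as possible. This defines a map $q\colon[N]^3\to[Q]$ such that
\begin{enumerate}
\item[($\mathcal{P}1$)] $q(e)<q(e')$ implies $f(e)<f(e')$, and
\item[($\mathcal{P}2$)] every level set of $q$ has density at most $2/Q$.
\end{enumerate}

Let $G\subseteq[N]^3$, and let $\pi$ be a map defined on $[N]^3$. We say that $\pi$ \emph{determines $q$ on $G$ up to $T$ values} if $q$ takes at most $T$ values on the intersection of $G$ with any fiber of $\pi$. When $T=1$ we say that $\pi$ \emph{determines $q$ on $G$}. These properties pass to subsets of $G$.

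An \emph{$r$-star in $G$} is a tuple $(x,\by,z)\in[N]\times[N]^r\times[N]$ such that $(x,y_a,z)\in G$ for every $a\in[r]$. By Jensen's inequality, if $G$ has density at least $\delta$, then its $r$-stars have density at least $\delta^r$.

Finally, we record how a bound on entropy produces short lists.

\begin{fact} \label{f5.2}
Let $U,W$ be finite-valued random variables with $\Ent(U\,|\,W)\le b/2$, where $b>0$. Then to each value $\omega$ of $W$ we can assign a set $\Lambda(\omega)$ of size at most $2^b$ so that $\prob\big(U\in\Lambda(W)\big)\ge1/2$.
\end{fact}

\begin{proof}
Let $\Lambda(\omega)$ consist of all $v$ with $\prob(U=v\,|\,W=\omega)\ge2^{-b}$. Apply Markov's inequality to the negative logarithm of the conditional probability of the observed value of $U$.
\end{proof}

\subsection{Step 1: reduction to functions of two indices}

\begin{claim} \label{c5.3}
Let $2^{-c}\le\delta\le1/2$, and let $G\subseteq[N]^3$ have density at least $\delta$. Then there are a set $G'\subseteq G$ of density at least $\delta^{2p}$ and maps $\alpha,\beta$ on $[N]^2$, each taking at most $Q^{n^2}$ values, such that $\big(x,y,\alpha(x,z),\beta(y,z)\big)$ determines $q$ on $G'$.
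\end{claim}

\begin{proof}
Call $(\bx,\by,z)$ \emph{admissible} if it satisfies (a) and (b) of Lemma \ref{l3.2}. Since $N\ge Q^p\ge\delta^{-p}$, the admissible tuples have density at least $\delta^p$. For every pair $(\bx,\by)$ consider the set
\[ \mathcal{V}_{\bx,\by}\coloneqq\Big\{\big(q(x_i,y_j,z)\big)_{i,j\in[n]} : (\bx,\by,z)\text{ is admissible}\Big\}\subseteq\nn^{n^2}. \]
By ($\mathcal{P}1$), an $n$-chain in $\mathcal{V}_{\bx,\by}$ would give an increasing $n$-grid. So Lemma \ref{l4.1}, applied to each of these sets, assigns one of $n^3$ labels to every admissible tuple. Let $s$ be the most frequent label, and let $(i_0,j_0)$ be the coordinate that the lemma associates with $s$.

By averaging, we can fix $x_i$ for $i\neq i_0$ and $y_j$ for $j\neq j_0$ so that the set $G'$ of all triples $(x,y,z)=(x_{i_0},y_{j_0},z)$ that complete them to an admissible tuple with label $s$ has density at least $\delta^p/n^3\ge\delta^{2p}$. Clearly $G'\subseteq G$. The fixed indices form the reservoir, and we define
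\[ \alpha(x,z)\coloneqq\big(q(x_i,y_j,z)\big)_{i\in[n],\,j\neq j_0} \ \ \ \text{ and } \ \ \
\beta(y,z)\coloneqq\big(q(x_i,y,z)\big)_{i\neq i_0}. \]
Two triples in $G'$ with the same $x$, $y$, $\alpha$ and $\beta$ give two vectors in the same set $\mathcal{V}_{\bx,\by}$. These vectors have label $s$ and agree outside the coordinate $(i_0,j_0)$. Hence they are equal.
\end{proof}

\subsection{Step 2: a single function of two indices}

\begin{claim} \label{c5.4}
Let $2^{-c}\le\delta\le1/2$, and let $G\subseteq[N]^3$ have density at least $\delta$. Then there are a set $G''\subseteq G$ of density at least $\delta^{3pK}$ and a map $\tau$ on $[N]^2$, taking at most $Q^k$ values, such that $\big(\tau(x,z),y,z\big)$ determines $q$ on $G''$ up to $Q^\ee$ values.
\end{claim}

\begin{proof}
Let $G',\alpha,\beta$ be given by Claim \ref{c5.3}. In this proof a \emph{star} is a $K$-star in $G'$. Stars have density at least $\rho\coloneqq\delta^{2pK}$, and by \eqref{e5.2} we have $R/w\le\rho/4$.

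\medskip
\noindent\emph{Blocks.} For each $\by\in[K\to N]\coloneqq[N]^K$, partition $[N]$ according to the value of the map $z\mapsto\big(\beta(y_a,z)\big)_{a\in[K]}$. Cut each class into \emph{$\by$-blocks} of size $wQ^{n^2}$ and a smaller remainder. Notice that the blocks do not depend on $x$. Since $4/\rho\le w\le Q$, by \eqref{e5.4} the remainders contain at most $wQ^{n^2(K+1)}\le\rho N/4$ points in total.

Suppose that $(x,\by,z)$ is a star and that $z$ lies in the $\by$-block $S$. Set
\[ Z(x,\by,z)\coloneqq\big\{z'\in S : (x,\by,z')\text{ is a star and }\alpha(x,z')=\alpha(x,z)\big\}. \]
By Claim \ref{c5.3},
\begin{equation} \label{e5.5}
q(x,y_a,z')=q(x,y_a,z) \ \ \ \text{ for all } z'\in Z(x,\by,z) \text{ and } a\in[K].
\end{equation}
For fixed $x$, $\by$ and $S$ there are at most $Q^{n^2}$ different sets $Z(x,\by,z)$. Those of size less than $R$ therefore cover at most an $R/w\le\rho/4$ proportion of $S$. Hence the stars for which $Z(x,\by,z)$ is defined and has at least $R$ elements have density at least $\rho/2$.

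For each such star, apply Proposition \ref{p2.1} to the $K$ orders induced on $Z(x,\by,z)$ by the functions $f(x,y_a,\cdot)$. We obtain a set $A\subseteq[K]$ of size $K/(16n)=k$ and a sequence $\bz$ such that
\begin{equation} \label{e5.6}
\bz\in Z(x,\by,z)^n \ \ \text{ and } \ \ f(x,y_a,z_1)<\cdots<f(x,y_a,z_n) \ \text{ for all } a\in A.
\end{equation}
Fix the most frequent set $A$, and let $\mathcal{S}$ be the set of stars for which it was obtained. The density of $\mathcal{S}$ is at least $2^{-K-1}\rho$.

\medskip
\noindent\emph{Counting patterns.} Fix $\by$ and $z$, and write $v(x)\coloneqq\big(q(x,y_a,z)\big)_{a\in A}$. We claim that
\begin{equation} \label{e5.7}
\big|\{v(x):(x,\by,z)\in\mathcal{S}\}\big|\le Q^{2n^3}.
\end{equation}
To see this, classify the relevant $x$ by two pieces of data. The first is a sequence $\bz$ satisfying \eqref{e5.6}. It lies in the $\by$-block of $z$, so there are at most $(wQ^{n^2})^n$ possibilities. The second is the pattern of equalities and inequalities among the coordinates of $v(x)$, for which there are at most $k^k$ possibilities.

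Consider one class. There are $a_1,\dots,a_r\in A$ such that, for every $x$ in the class, we have $v(x)_{a_1}<\cdots<v(x)_{a_r}$ and these coordinates determine $v(x)$. Suppose that for some $x_1,\dots,x_n$ in the class the vectors $v(x_1),\dots,v(x_n)$ form an $n$-chain on a subsequence $b_1,\dots,b_n$ of $a_1,\dots,a_r$. By \eqref{e5.5}, the number $q(x_i,y_{b_j},z_l)=v(x_i)_{b_j}$ is strictly increasing in $i$ and in $j$. By ($\mathcal{P}1$), so is $f(x_i,y_{b_j},z_l)$, and by \eqref{e5.6} the latter is also strictly increasing in $l$. This is an increasing $n$-grid, which is impossible.

By Corollary \ref{c4.2}, each class thus contributes at most $Q^nn^{2k}$ vectors. Using \eqref{e5.3}, we see that the left-hand side of \eqref{e5.7} is at most
\[ w^n(kn^2)^k\,Q^{n^3+n}\le Q^{n^3+n+1}\le Q^{2n^3}. \]

\medskip
\noindent\emph{Choice of the reservoir.} Let $(x,\by,z)$ be uniformly distributed on $\mathcal{S}$, and put $U_a\coloneqq q(x,y_a,z)$. By \eqref{e5.7}, we have $\Ent\big((U_a)_{a\in A}\,|\,\by,z\big)\le2n^3B$. By the chain rule, there is $a\in A$ such that
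\[ \Ent(U_a\,|\,W)\le\frac{2n^3B}{k}=\frac{\ee B}{2}, \ \ \ \text{ where } \ W\coloneqq\big(\by,z,(U_b)_{b\in A\setminus\{a\}}\big). \]
Fact \ref{f5.2} gives lists of size at most $Q^\ee$ such that $U_a\in\Lambda(W)$ for at least half of the stars in $\mathcal{S}$. By averaging, we can fix $y_b$ for all $b\in[K]\setminus\{a\}$ so that the set $G''$ of triples $(x,y_a,z)$ that complete them to such a star has density at least $2^{-K-2}\rho\ge\delta^{3pK}$. Set $\tau(x,z)\coloneqq\big(q(x,y_b,z)\big)_{b\in A\setminus\{a\}}$. Then $W$ is a function of $\big(\tau(x,z),y_a,z\big)$, and the claim follows.
\end{proof}

\subsection{Step 3: reduction to functions of one index}

By Claim \ref{c5.4}, the dependence of $q$ on $x$ is captured by a function of $(x,z)$, and also by a function of $(x,y)$. An increment argument now shows that it is captured by a function of $x$ alone.

\begin{claim} \label{c5.5}
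Let $2^{-u^2}\le\delta\le1/2$, and let $G\subseteq[N]^3$ have density at least $\delta$. Then there are a set $G'\subseteq G$ of density at least $\delta^u$ and a map $\lambda$ on $[N]$, taking at most $Q^{kJ}$ values, such that $\big(\lambda(x),y,z\big)$ determines $q$ on $G'$ up to $Q^{6\ee}$ values.
\end{claim}

\begin{proof}
Apply Claim \ref{c5.4} twice, the second time with $y$ and $z$ interchanged. This is allowed because $\delta^{3pK}\ge2^{-c}$. We obtain a set $G_0\subseteq G$ of density at least $\delta^{(3pK)^2}$ and maps $\tau,\tau'$, each taking at most $Q^k$ values, such that both $\big(\tau(x,z),y,z\big)$ and $\big(\tau'(x,y),y,z\big)$ determine $q$ on $G_0$ up to $Q^\ee$ values.

Let $(x,\by,z)$ be a uniformly random $J$-star in $G_0$. For $j\in[J]$ put
\[ T\coloneqq\tau(x,z), \ \ \ T_j\coloneqq\tau'(x,y_j), \ \ \ U_j\coloneqq q(x,y_j,z), \ \ \ W_j\coloneqq(\by,z,T_1,\dots,T_{j-1}). \]
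By the chain rule,
\[ \sum_{j=1}^J\MI(T;T_j\,|\,W_j)\le\Ent(T)\le kB. \]
So there is $j$ with $\MI(T;T_j\,|\,W_j)\le kB/J=\ee B$. By the choice of $\tau$ and $\tau'$, each of $\Ent(U_j\,|\,T,W_j)$ and $\Ent(U_j\,|\,T_j,W_j)$ is at most $\ee B$. Therefore,
\begin{align*}
\Ent(U_j\,|\,W_j)&=\Ent(U_j\,|\,T,W_j)+\MI(T;U_j\,|\,W_j)\\
&\le\Ent(U_j\,|\,T,W_j)+\MI(T;T_j\,|\,W_j)+\Ent(U_j\,|\,T_j,W_j)\le3\ee B.
\end{align*}
Fact \ref{f5.2} gives lists of size at most $Q^{6\ee}$ such that $U_j\in\Lambda(W_j)$ for at least half of the $J$-stars in $G_0$. Fix $y_i$ for $i\neq j$ so that the set $G'$ of triples $(x,y_j,z)$ that complete them to such a star has density at least $\frac12\delta^{J(3pK)^2}\ge\delta^u$. The map $\lambda(x)\coloneqq\big(\tau'(x,y_i)\big)_{i<j}$ is as required.
\end{proof}

We apply Claim \ref{c5.5} to the three variables in turn, starting with $G=[N]^3$ and $\delta=1/2$. This gives a set of density at least $2^{-c}\ge Q^{-\ee}$ and maps $\lambda_1,\lambda_2,\lambda_3$ on $[N]$, each taking at most $Q^{kJ}$ values, such that each of
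\begin{equation} \label{e5.8}
\big(\lambda_1(x),y,z\big), \ \ \ \ \big(x,\lambda_2(y),z\big), \ \ \ \ \big(x,y,\lambda_3(z)\big)
\end{equation}
determines $q$ on this set up to $Q^{6\ee}$ values. In every fiber of each of these three maps, number the values that $q$ takes on the set. Every point of the set then receives three numbers, and we keep the points with the most frequent triple. We obtain a set $G^*$ such that
\begin{enumerate}
\item[($\mathcal{P}3$)] $G^*$ has density at least $Q^{-19\ee}$, and each map in \eqref{e5.8} determines $q$ on $G^*$.
\end{enumerate}

\subsection{Step 4: removal of the functions of one index}

\begin{claim} \label{c5.6}
Let $Q^{-1/2}\le\delta\le1/2$, and let $G\subseteq G^*$ have density at least $\delta$ in $[N]^3$. Then there is a set $G'\subseteq G$ of density at least $\delta^{5p}$ such that $(y,z)$ determines $q$ on $G'$.
\end{claim}

\begin{proof}
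A \emph{cell} is a set $[N]\times Y\times Z$, where $Y$ is a fiber of $\lambda_2$ and $Z$ is a fiber of $\lambda_3$. Discard the cells in which $Y$ or $Z$ has fewer than $\delta N/(8Q^{kJ})$ elements; their union has density at most $\delta/4$. Also discard the cells in which $G$ has relative density less than $\delta/4$. The union of the remaining cells has density at least $\delta/2$. Since $8/\delta\le Q$, by \eqref{e5.4} each of them satisfies $|Y|,|Z|\ge Q^p\ge(\delta/4)^{-p}$.

Fix a remaining cell. Call $(x,\by,\bz)\in[N]\times Y^n\times Z^n$ \emph{admissible} if all points $(x,y_j,z_l)$ belong to $G$ and $f(x,y_j,z_l)$ is strictly increasing in $j$ and in $l$. By Lemma \ref{l3.2}, the admissible tuples have density at least $(\delta/4)^p$. By ($\mathcal{P}3$), every admissible tuple satisfies
\[ q(x,y_j,z_l)=q(x,y_1,z_1) \ \ \ \text{ for all } j,l\in[n]. \]
For fixed $(\by,\bz)$, fewer than $n$ such common values occur as $x$ varies. Indeed, by ($\mathcal{P}1$), $n$ different values would give an increasing $n$-grid.

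For each $(\by,\bz)$ keep only those $x$ that give the most frequent value. Then fix $y_2,\dots,y_n$ and $z_2,\dots,z_n$ by averaging. The surviving triples $(x,y_1,z_1)$ form a subset of $G$ of relative density at least $(\delta/4)^p/n$ in the cell, on which $(y,z)$ determines $q$.

Let $G'$ be the union of these sets over all remaining cells. Since $(y,z)$ determines the cell, it determines $q$ on $G'$. Finally, the density of $G'$ is at least $(\delta/2)(\delta/4)^p/n\ge\delta^{2+3p+n}\ge\delta^{5p}$.
\end{proof}

\subsection{End of the proof}

Apply Claim \ref{c5.6} to the three variables in turn, starting with $G^*$ and $\delta=Q^{-19\ee}$. By \eqref{e5.1} we have $19\ee(5p)^3=1/16$, so all densities stay in the permitted range. We obtain a set $G$ of density at least $Q^{-1/16}$ such that $q$ agrees on any two points of $G$ that differ in only one coordinate.

Choose $x,x',y,y',z,z'\in[N]$ independently and uniformly. By three applications of the Cauchy--Schwarz inequality, the box $\{x,x'\}\times\{y,y'\}\times\{z,z'\}$ is contained in $G$ with probability at least $(Q^{-1/16})^8=Q^{-1/2}$. Whenever this happens, we have $q(x,y,z)=q(x',y',z')$. On the other hand, by ($\mathcal{P}2$), this equality has probability at most $2/Q$. Since $Q>4$, we have reached a contradiction. This proves Theorem \ref{t5.1}, and with it Theorem \ref{t1.4}. \qed

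\section{Proof of Theorem \ref*{t1.5}} \label{sec6}

We follow the scheme of Gir\~ao, Kronenberg and Scott \cite{GKS24}, who pass to a consistent subarray and then make one direction monotone at a time. The gain comes from treating the last direction with Proposition \ref{p2.1}. In this section implied constants depend only on $d$.

Set $\delta_{d-1}\coloneqq1/(16n)$, and $\delta_{j-1}\coloneqq(\delta_j/4n^2)^{n+1}$ for $j=d-1,\dots,1$. Let $m\coloneqq\lceil2n^2/\delta_1\rceil$, and note that $\log m=O(n^{d-2}\log n)$. It is enough to find a monotone subarray of side $n$ in an array $f$ on $[N]^d$ with $N\ge2^{m^D}$, where $D=D(d)$ is sufficiently large.

\subsection{Step 1: a consistent subarray}

An array on $A_1\times\cdots\times A_k$ is \emph{consistent} if, for every $j<k$, the linear order that it induces on $A_1\times\cdots\times A_j$ does not depend on the values of the last $k-j$ variables. Define $\theta_1\coloneqq1$ and, for $1\le k\le d-1$,
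\[ \eta_k\coloneqq\frac{\theta_k}{2\,(m^k)!} \ \ \ \text{ and } \ \ \ \theta_{k+1}\coloneqq\eta_k\,(\eta_k/2)^m. \]
All these numbers are at least $2^{-m^{O(1)}}$. We choose $D$ so that $\eta_kN\ge\max\{2m,R(m^{d-1},n)\}$ for every $k\le d-1$.

We show by induction on $k\le d-1$ that, in every array on $[N]^k$, at least a $\theta_k$ proportion of the subarrays of side $m$ are consistent. For $k=1$ this is trivial. Assume it for $k$, and consider an array on $[N]^{k+1}$. For every product $\mathbf{A}$ of $k$ subsets of $[N]$ of size $m$, let $P(\mathbf{A})\subseteq[N]$ be a largest set, possibly empty, such that the subarray on $\mathbf{A}\times P(\mathbf{A})$ is consistent. There are $(m^k)!$ linear orders on $\mathbf{A}$. So the inductive hypothesis, applied to each slice, shows that the average of $|P(\mathbf{A})|$ is at least $2\eta_kN$. Hence
\begin{equation} \label{e6.1}
|P(\mathbf{A})|\ge\eta_kN \ \text{ for at least an $\eta_k$ proportion of all } \mathbf{A}.
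\end{equation}
Each such set $P(\mathbf{A})$ contains at least an $(\eta_k/2)^m$ proportion of the $m$-element subsets of $[N]$. This completes the induction.

Using \eqref{e6.1} for $f$ and $k=d-1$, we obtain sets $A_1,\dots,A_{d-1}$ of size $m$ and a set $P$ with $|P|\ge R(m^{d-1},n)$ such that $f$ is consistent on $A_1\times\cdots\times A_{d-1}\times P$.

\subsection{Step 2: selection of the sides}

Each point of $A_1\times\cdots\times A_{d-1}$ induces a linear order on $P$. By Proposition \ref{p2.1}, there are an $n$-element set $B_d\subseteq P$ and a set $G_{d-1}\subseteq A_1\times\cdots\times A_{d-1}$ of density at least $\delta_{d-1}$ such that the orders induced by the points of $G_{d-1}$ are all increasing on $B_d$ or all decreasing on $B_d$.

Suppose that $1\le j\le d-1$ and that $G_j\subseteq A_1\times\cdots\times A_j$ has density at least $\delta_j$. By consistency, every $e\in A_1\times\cdots\times A_{j-1}$ induces a linear order on $A_j$ that does not depend on the last $d-j$ variables. (For $j=1$ the only such $e$ is the empty tuple.) For at least a $\delta_j/2$ proportion of all $e$, the fiber of $G_j$ over $e$ has at least $\delta_jm/2\ge n^2$ elements. By the Erd\H{o}s--Szekeres theorem and Fact \ref{f3.1}, such a fiber has at least $(\delta_jm/2n^2)^n$ subsets of size $n$ on which the order induced by $e$ is monotone.

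There are at most $2m^n$ choices of a subset and a direction. Hence there are an $n$-element set $B_j\subseteq A_j$ and a set $G_{j-1}\subseteq A_1\times\cdots\times A_{j-1}$, of density at least $(\delta_j/4)(\delta_j/2n^2)^n\ge\delta_{j-1}$, such that $G_{j-1}\times B_j\subseteq G_j$ and the orders induced by the points of $G_{j-1}$ are all increasing on $B_j$ or all decreasing on $B_j$.

We carry this out for $j=d-1,\dots,1$. Then $B_1\times\cdots\times B_j\subseteq G_j$ for every $j\le d-1$, and so the subarray on $B_1\times\cdots\times B_d$ is monotone. \qed

\end{document}
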